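\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\psum}{\sum_{s,t}^{\neq}}

\title{\bf Root-$n$ Inference in Geostatistics under Preferential Sampling of Unknown Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Corrections for preferential sampling usually assume a Gaussian field and a log-linear sampling intensity. We show that neither assumption is needed. Let the intensity be an unknown function of the local value of a stationary field, and let the sites be otherwise clustered or repulsive in an unknown way. We prove that this function and the marginal and bivariate laws of the field are identified, with no distributional assumption. Under smoothness and mixing conditions, weights obtained from one linear system give root-$n$ asymptotically normal estimators of the mean, the regression coefficients and the variogram parameters, from a single realization sampled at fixed density. With measurement error, the same rate is attained for Gaussian fields, even if the preference function is discontinuous or vanishes on part of its range. For non-Gaussian fields with measurement error, that rate is impossible in general. We also show that preferential sampling is ignorable for the variogram under the log-linear link and under no other.
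\end{abstract}

\section{Introduction}

A geostatistical data set records a spatial variable $Z(s)=\mu+w(s)^\top\beta+Y(s)+e(s)$ at finitely many sites. Here $w$ contains covariates, $Y$ is a centred stationary field and $e$ is measurement error, or nugget. One wants to estimate $\mu$, $\beta$ and the covariance structure. Sampling is preferential when the sites depend on $Y$, as when monitors are placed where pollution is high. Standard estimators are then biased.

Diggle, Menezes and Su (2010) took $Y$ to be Gaussian and the sites to be a Cox process with intensity proportional to $\exp\{aY(s)\}$. Pati, Reich and Dunson (2011) and Dinsdale and Salibian-Barrera (2019) developed Bayesian and likelihood methods for models of this type. Schliep, Wikle and Daw (2023) and Hsiao and Waller (2025) weight the data by an estimated inverse intensity, and Bonn\'ery, Pantalone and Ranalli (2021) study the bias of the variogram under informative selection. Our starting point is Lu, Xu, Yang and Guan (2025). They allow an intensity proportional to $\exp\{X(s)\}$, with $(X,Y)$ jointly Gaussian, and show that least squares slopes and variogram estimators remain consistent. They leave open what happens beyond log-Gaussian Cox processes, in particular for repulsive designs.

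The form of the preference is seldom known in practice, and the field is often not Gaussian. The question is therefore whether parametric-rate inference is possible without these assumptions. We answer it for sampling that depends on the local value of the field through an unknown function $g$.
\begin{itemize}
\item Ignoring the design leaves the variogram unbiased only if $g$ is exponential (Theorem 1).
\item Nevertheless, $g$ and the marginal and bivariate laws are identified for an arbitrary stationary field, with or without a Gaussian nugget (Theorem 2).
\item Without a nugget, the usual parameters have root-$n$ asymptotically normal estimators, with no parametric model for the field, for $g$, or for the interaction between sites (Theorem 3).
\item With a nugget, the same holds for Gaussian fields, without smoothness or positivity of $g$ (Theorem 4). Gaussianity cannot simply be dropped here (Theorem 5).
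\end{itemize}
We know of no earlier root-$n$ result for the mean under preferential sampling with an unspecified link.

The method uses each observation as an instrument for its neighbours. It turns the diagnostic of Schlather, Ribeiro and Diggle (2004), that a mark should be unrelated to the presence of a nearby site, into an equation for $1/g$. The closest ideas come from missing data: shadow variables (d'Haultf{\oe}uille, 2010) and self-censoring models (Brown, 1990; Li, Miao, Shpitser and Tchetgen Tchetgen, 2023). That literature has independent units and observed missingness indicators, and its nonparametric results assume a completeness condition. Root-$n$ theory for such inverse problems also assumes that the target lies in the range of an adjoint operator (Santos, 2011; Severini and Tripathi, 2012; Bennett et al., 2022). Here there is one dependent realization, and rejected sites are never seen. Our main step is to \emph{prove} both completeness and the range condition, using pairs of sites at shrinking distances.

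Section 2 gives the models and conditions. Section 3 treats ignorability and identification, Section 4 distribution-free inference, and Section 5 the nugget. Section 6 concludes. Proofs are in the Supplementary Material.

\section{Preliminaries and Technicalities}

\subsection{The Geostatistical Model under an Unknown Preference}

The sites form a simple point process $N$ on $\R^d$. All fields are jointly measurable, and jointly stationary with $N$. Given the fields, $N$ has intensity $\lambda(s)$ and second-order intensity
\begin{equation}\label{pair}
\lambda_2(s,t)=\gamma(t-s)\lambda(s)\lambda(t),
\end{equation}
where $\gamma\ge0$ is unknown, nonrandom, even and locally integrable. This is the intensity-reweighted stationarity of Baddeley, M{\o}ller and Waagepetersen (2000), imposed conditionally. It covers Cox processes, with or without an independent random multiplier of the intensity. It also covers independent thinning of any unobserved candidate process, clustered or repulsive, that is independent of the fields and has a second-order intensity. For the ambiguities that can arise when joint inclusion is unrestricted, see Shirota (2026).

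\medskip\noindent\textbf{Model A (arbitrary field).} At each site we observe a mark $M(s)\in\R^p$, for instance $M=(w,Z)$, and
\[
\lambda(s)=g\{M(s)\},\qquad g>0.
\]
Both $g$ and the law of $M$ are unknown. Write $F$ for the law of $M(0)$, $Ff=\int f\,dF$, and $\bar g=Fg<\infty$. A sampled mark has law $P(dx)=g(x)F(dx)/\bar g$, so the correct weight is $q=\bar g/g$.

\medskip\noindent\textbf{Model G (Gaussian field with nugget).} We observe $w(s)$ and $Z(s)=\mu+w(s)^\top\beta+Y(s)+e(s)$, and
\[
\lambda(s)=\lambda_0\{w(s)\}\exp\{X(s)\}\,g\{Y(s)\}.
\]
The field $(X,Y)$ is centred Gaussian. At distance $r$, the covariance of $Y$ is $\sigma^2\rho(r)$, with $|\rho(r)|<1$ for $r>0$, and the cross-covariance is $c(r)$. The covariate field is bounded, has nonsingular variance, and is independent of $(X,Y)$. The errors are independent $N(0,\tau^2)$ variables, independent of everything else. The unknown $\lambda_0$ is bounded away from $0$ and $\infty$. The unknown $g$ is any measurable function with $0\le g(y)\le Ce^{C|y|}$ that is not almost everywhere zero.

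Moving $c(0)Y/\sigma^2$ from $X$ into $\log g$, we may and do assume $c(0)=0$. The model of Diggle et al.\ (2010) then has $X=0$ and exponential $g$. That of Lu et al.\ (2025), with stationary covariates, has exponential $g$ and general $X$.

\subsection{Asymptotic Regime and Technical Conditions}

Fix $R>0$. Data are observed within distance $R$ of $S_n=[0,n)^d$, and $n\to\infty$. The expected sample size is of order $|S_n|$, so ``root-$n$'' means the rate $|S_n|^{-1/2}$. The sum $\sum_s$ runs over $s\in N\cap S_n$. The sum $\psum$ runs over such $s$ and over $t\in N$ with $0<|t-s|\le R$. The letter $C$ denotes a constant that may vary.

Let $\alpha(A,B)$ be the strong mixing coefficient between the observed data in $A$ and in $B$. For finite unions $A$ of unit lattice cubes and Borel sets $B$, we assume
\begin{equation*}
\alpha(A,B)\le C|A|\,\mathrm{dist}(A,B)^{-\epsilon}\quad\text{for some }\epsilon>2d.\tag{C1}
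\end{equation*}
Put $W(x)=\exp\{(1+|x|^2)^{3/4}\}$. With $M=(w,Z)$ in Model G, we assume
\begin{equation*}
\E\Big[\sum_{s\in N\cap[0,1)^d}W\{M(s)\}\Big]^8<\infty.\tag{C2}
\end{equation*}
Let $D_j=\{h:2^{-j}R<|h|\le2^{1-j}R\}$ for $j\ge1$. Close pairs must occur, although they may be rare to any polynomial order:
\begin{equation*}
\gamma_j:=\int_{D_j}\gamma(h)\,dh\ge C^{-1}2^{-\kappa j}\quad\text{for some }\kappa>0.\tag{C3}
\end{equation*}

The next two conditions concern Model A only. Fix any norm $\|\cdot\|$ on $\R^p$. Let $C^{k,l}$ be the space of $k$ times continuously differentiable functions with finite norm
\[
\|f\|_{k,l}=\max_{|\alpha|\le k}\sup_x e^{-l\|x\|}|\partial^\alpha f(x)|.
\]
The class $\cE=\bigcap_k\bigcup_l C^{k,l}$ contains all polynomials and exponentials. We assume that $T_hf(x)=\E[f\{M(h)\}\mid M(0)=x]$ has a version, linear in $f$ and measurable in $(h,x)$, such that for some $H>0$, all integers $k,l\ge0$ and all $|h|\le R$,
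\begin{equation*}
\|T_hf\|_{k,l}\le C_{k,l}\|f\|_{k,l},\qquad
\|T_hf-f\|_{k,l+1}\le C_{k,l}|h|^H\|f\|_{k+1,l}.\tag{C4}
\end{equation*}
This is a smoothness condition. It involves no lower bound and no invertibility. Finally,
\begin{equation*}
g\in\cE,\qquad 1/g\in\cE.\tag{C5}
\end{equation*}
The Supplementary Material verifies (C1) for models built from Mat\'ern fields. It also verifies (C4) for Gaussian fields, finite-valued fields and their independent sums.

Call a statistic with values in a separable Hilbert space \emph{asymptotically linear with limit $\theta$} if it equals
\begin{equation}\label{AL}
\theta+|S_n|^{-1}\sum_{i\in\mathbb Z^d\cap S_n}\xi_i+o_p(|S_n|^{-1/2}).
\end{equation}
Here $\xi_i$ is one fixed function of the data within a fixed distance of $i$, translated to the origin, with $\E\xi_i=0$ and $\E\|\xi_i\|^4<\infty$. By Lemma 1, such statistics are jointly asymptotically normal at the root-$n$ rate, and subsampling gives valid confidence intervals.

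\section{Ignorability and Identification}

In Model G, let $U(s)=Z(s)-w(s)^\top\beta$. Classical variogram estimators target $V^*(r)$, which is half the mean of $\{U(s)-U(t)\}^2$ over sampled pairs at distance $r$. The true semi-variogram is $V(r)=\tau^2+\sigma^2\{1-\rho(r)\}$. Let $\mathrm{He}_k$ be the monic Hermite polynomials for the standard normal law.

\begin{theorem}
In Model G with $X=0$, put $g_k=\E[g\{Y(0)\}\mathrm{He}_k\{Y(0)/\sigma\}]$. Where $\rho=\rho(r)\ge0$,
\begin{equation}\label{bias}
V^*(r)-V(r)=\sigma^2(1-\rho)^2\,
\frac{\sum_{k\ge0}(g_kg_{k+2}-g_{k+1}^2)\rho^k/k!}{\sum_{k\ge0}g_k^2\rho^k/k!}.
\end{equation}
Let $I$ be an interval on which $\rho$ is positive and nonconstant. Then $V^*=V$ on $I$ if and only if $g(y)=a_0e^{a_1y}$ almost everywhere, for some constants $a_0,a_1$.
\end{theorem}

Among links of this form, the ignorability found by Lu et al.\ (2025) is thus confined to the log-linear one. Other links require a correction. The data contain the information needed to make it.

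\begin{theorem}
Consider Model A, assuming only that $\gamma_j>0$ for infinitely many $j$. The first- and second-order intensity measures of the marked point process determine $F$, $g$ ($F$-almost everywhere) and $\gamma$ (almost everywhere). They also determine the law of $(M(0),M(h))$ for almost every $h$ with $\gamma(h)>0$. If $Fg^2<\infty$, this remains true when the marks are recorded with independent centred Gaussian errors of unknown common variance matrix.
\end{theorem}

To see why, weight each neighbour $t$ of a site $s$ by $\varphi\{M(t)\}$. Given $M(s)=x$, the expected weighted number of neighbours at lags in $D_j$ is $\gamma_j\bar T_j(g\varphi)(x)$, where
\[
\bar T_j=\gamma_j^{-1}\int_{D_j}\gamma(h)T_h\,dh.
\]
For $\varphi=q$ this does not depend on $x$. Since $\bar T_j$ tends to the identity, only multiples of $q$ have this property for all $j$.

Some condition on close pairs is necessary. If a candidate process has a hard core exceeding the dependence range of $M$, the law of its thinning depends on $(F,g)$ only through the measure $gF$.

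\section{Distribution-Free Inference for the Regression Coefficients and the Variogram}

We estimate $q$ by making the weighted neighbour counts as unrelated to the central mark as possible. Let $\cH_0$ be the reproducing kernel Hilbert space with kernel
\[
K_0(x,y)=W(x)W(y)e^{-|x-y|}.
\]
It consists of the $f$ for which $f/W$ is in the Sobolev space of order $(p+1)/2$. Hence every $C^{p,l}$ embeds continuously in $\cH_0$.

The weights are sought in a reproducing kernel Hilbert space $\cH$ of continuous functions, with kernel $K$, such that
\begin{equation*}
1/g\in\cH,\qquad K(x,x)\le CW(x)^2.\tag{C6}
\end{equation*}
Under (C5), the choice $\cH=\cH_0$ always qualifies.

Let $\hat P$ be the empirical law of the marks in $S_n$. For $\varphi\in\cH$, define
\[
\hat A_j\varphi=\frac1{|S_n|}\psum 1(t-s\in D_j)\,\varphi\{M(t)\}
\Big[K_0\{M(s),\cdot\}-\int K_0(x,\cdot)\hat P(dx)\Big]\in\cH_0,
\]
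and set
\begin{equation}\label{qhat}
\hat q=\arg\min_{\varphi\in\cH}\Big\{(\hat P\varphi-1)^2+\sum_{j\ge1}\|\hat A_j\varphi\|_{\cH_0}^2+|S_n|^{-1}\|\varphi\|_{\cH}^2\Big\}.
\end{equation}
The minimizer is a linear combination of the functions $K\{M(t),\cdot\}$ at the observed sites, so it solves a finite linear system. A penalty of this small order is also used for kernel balancing weights with independent data (Hirshberg, Maleki and Zubizarreta, 2019). Put $L=p+\lfloor\kappa/H\rfloor+1$.

\begin{theorem}
Consider Model A under (C1)--(C6).

\noindent(a) For every $m\in\cE$, the weighted mean $\hat P(\hat qm)$ is asymptotically linear with limit $\E m\{M(0)\}$. Its error is $O_p(|S_n|^{-1/2})$ uniformly over any family of models in which the constants in (C1)--(C5), $\|1/g\|_{\cH}$ and $1/\bar g$ are bounded.

\noindent(b) Suppose also that $\cH$ embeds continuously in $C^{L+1,l}$ for some $l$. Let $f(h,x,y)$ be a finite sum of terms $a(h)f_1(x)f_2(y)$, with $a$ bounded and measurable and $f_1,f_2\in\cE$. Then
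\[
\frac1{|S_n|}\psum\hat q\{M(s)\}\hat q\{M(t)\}f\{t-s,M(s),M(t)\}
\]
is asymptotically linear with limit $\bar g^2\int_{|h|\le R}\gamma(h)\,\E f\{h,M(0),M(h)\}\,dh$.
\end{theorem}

The same weights serve all targets, and no debiasing step is needed. With $\cH=\cH_0$, part (a) uses no knowledge of $g$, $\gamma$, $H$ or $\kappa$. For part (b), one may multiply a Mat\'ern kernel of smoothness greater than $L+1$ by $\exp\{l(1+|x|^2)^{1/2}+l(1+|y|^2)^{1/2}\}$, with $l$ large enough that $1/g\in\cH$.

Now let $M=(w,Z)$ with $Z=\mu+w^\top\beta+Y$, where $Y(0)$ is centred and uncorrelated with $w(0)$, and $w(0)$ has nonsingular variance. Sampling may depend jointly on covariates and response. Suppose that $Y$ has semi-variogram $\zeta(h;\theta_0)$. Assume that $\zeta$ and its first three $\theta$-derivatives are bounded for $|h|\le R$ and $\theta$ near $\theta_0$, and that $\int_{|h|\le R}\gamma\,\nabla_\theta\zeta\,\nabla_\theta\zeta^\top dh$ is nonsingular at $\theta_0$.

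\begin{corollary}
Under the conditions of Theorem 3(b), least squares with weights $\hat q\{M(s)\}$ is asymptotically linear with limit $(\mu,\beta)$. With $\hat Y$ denoting its residuals, the equation
\[
\psum\hat q\{M(s)\}\hat q\{M(t)\}\nabla_\theta\zeta(t-s;\theta)\big[\{\hat Y(s)-\hat Y(t)\}^2-2\zeta(t-s;\theta)\big]=0
\]
has, with probability tending to one, a root that is asymptotically linear with limit $\theta_0$.
\end{corollary}

\section{Estimation in the Presence of a Nugget Effect}

In Model G the argument of $g$ is not observed and $1/g$ need not exist. We therefore leave $g$ in place and divide out the dependence of the field.

Weighting a Gaussian law by $\exp\{X(s)+X(t)\}$ shifts its mean and preserves its covariance, as used by Ho and Stoyan (2008) and Lu et al.\ (2025). Write $\phi(\cdot;\Sigma)$ for the centred normal density. At a sampled site, $\mu+Y(s)$ has density $\pi(y)\propto g(y-\mu)\phi(y-\mu;\sigma^2)$. At a sampled pair at distance $r$, both Gaussian means are shifted by $c(r)$. Dividing the two Gaussian densities shows that the pair has density
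\begin{equation}\label{tilt}
\pi_r(y)\propto\pi(y_1)\pi(y_2)e^{\Gamma_r(y)},\qquad
\Gamma_r(y)=-\tfrac12y^\top Q_ry+\ell_r(y_1+y_2),
\end{equation}
where
\begin{equation}\label{Q}
Q_r=\frac1{\sigma^2}\begin{pmatrix}1&\rho(r)\\ \rho(r)&1\end{pmatrix}^{-1}-\frac{I_2}{\sigma^2},
\qquad \ell_r=\frac{c(r)-\mu\rho(r)}{\sigma^2\{1+\rho(r)\}}.
\end{equation}
The tilt $\Gamma_r$ does not involve $g$. If $\rho(r)\ne0$ and $J$ is the matrix that swaps the two coordinates, then
\begin{equation}\label{Qinv}
Q_r^{-1}=-\sigma^2I_2-\{\sigma^2/\rho(r)\}J.
\end{equation}

Suppose $\gamma>0$ almost everywhere. Least squares identifies $\beta$, and close pairs identify $\tau^2$. Deconvolution then gives $\pi$ and $\pi_r$, hence $Q_r$ and $\ell_r$, and hence $\sigma^2$, $\rho$ and $\mu=-2\sigma^2\lim_{r\to0}\ell_r$. Identification thus holds for an unrestricted cross-covariance.

For estimation we use lags in an interval $I=[R_1,R]$ with $0<R_1<R$. On $I$, let $\rho(r)=\rho(r;\theta)$ and $c(r)=\sum_k\eta_kc_k(r)$, for finitely many known continuous functions $c_k$, possibly none. The parameter $\vartheta=(\mu,\sigma^2,\tau^2,\theta,\eta)$ ranges over a compact convex set $\Theta$ on which $\sigma^2,\tau^2>0$. The true value $\vartheta_0$ is an interior point. We assume the following.
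\begin{itemize}
\item[(C7)] We have $\gamma>0$ almost everywhere on $|h|\le R$. The function $\rho(r;\theta)\in(0,1)$ and its first two $\theta$-derivatives are jointly continuous, and $\rho(\cdot;\theta)$ on $I$ determines $\theta$. At $\theta_0$, each of the families $\{\rho,\partial_{\theta_1}\rho,\partial_{\theta_2}\rho,\dots\}$ and $\{\rho,c_1,c_2,\dots\}$ is linearly independent on $I$.
\item[(C8)] For some constant $b$, $\ \rho/\{\sigma^2(1-\rho)\}<b<1/(2\tau^2)$ throughout $I\times\Theta$.
\end{itemize}
The Mat\'ern family, with unknown range and smoothness, satisfies the conditions on $\rho$ when $R_1$ is large enough.

For a symmetric matrix $A$ with eigenvalues in $(0,\tau^{-2})$, put
\[
\psi(z;A,x)=\frac{\phi(z-A^{-1}x;\,A^{-1}-\tau^2\mathrm{Id})}{\phi(A^{-1}x;\,A^{-1})}.
\]
This is a corrected score in the sense of Stefanski (1989): if $e\sim N(0,\tau^2\mathrm{Id})$, then
\begin{equation}\label{deconv}
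\E\psi(y+e;A,x)=\exp(x^\top y-y^\top Ay/2).
\end{equation}
Let $\hat\beta$ be the ordinary least squares slope, fitted with an intercept, and let $\hat U=Z-w^\top\hat\beta$. For $x=(x_1,x_2)$, define
\begin{align*}
\hat\Lambda(x_1)&=|S_n|^{-1}\sum_s\psi\{\hat U(s);b,x_1\},\\
\Psi_{st}(x)&=\psi\big\{(\hat U(s),\hat U(t))^\top;\ bI_2-Q_{|t-s|},\ x-\ell_{|t-s|}(1,1)^\top\big\}.
\end{align*}
These are well defined by (C8). By \eqref{tilt} and \eqref{deconv}, at the true parameters the mean of $\Psi_{st}(x)$ factorizes over $x_1$ and $x_2$. This leads to
\[
G_n(\vartheta)(r,x)=\frac1{|S_n|}\psum1(R_1\le|t-s|\le r)
\big\{\Psi_{st}(x)\hat\Lambda(0)^2-\Psi_{st}(0)\hat\Lambda(x_1)\hat\Lambda(x_2)\big\}.
\]
We regard $G_n(\vartheta)$ as an element of $L^2(I\times[-1,1]^2)$, a continuum of moment conditions as in Carrasco and Florens (2000). Let $\tilde\tau^2$ be half the average of $\{\hat U(s)-\hat U(t)\}^2$ over pairs with $|t-s|\le1/\log n$, and set
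\[
\hat\vartheta=\arg\min_{\vartheta\in\Theta}\big\{\|G_n(\vartheta)\|^2+|S_n|^{-1/2}(\tau^2-\tilde\tau^2)^2\big\}.
\]

\begin{theorem}
In Model G under (C1)--(C3), (C7) and (C8), the estimator $(\hat\beta,\hat\vartheta)$ is asymptotically linear with limit $(\beta,\vartheta_0)$.
\end{theorem}

In particular, the mean of the field is root-$n$ estimable when values below an unknown threshold are never sampled.

Theorem 3 allows a general field but no measurement error. Theorem 4 allows measurement error but requires a Gaussian field. The two cannot be combined, even though Theorem 2 still identifies the mean.

\begin{theorem}
Fix $\tau^2>0$. There is a family $\mathcal F$ of real-valued fields $M$, each sampled by a Cox process with intensity $1+M(s)^2$, that satisfies (C1)--(C5) with common constants and has the following property. If the marks are recorded with independent $N(0,\tau^2)$ errors, then for every $a>0$,
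\[
\liminf_{n\to\infty}\ \inf_{\hat\mu}\ \sup_{M\in\mathcal F}\
\Pr\big\{|\hat\mu-\E M(0)|>a|S_n|^{-1/2}\big\}\ge\tfrac12.
\]
The infimum is over all estimators, including those that know $g$ and $\tau^2$.
\end{theorem}

\section{Conclusion}

When sampling depends on the local value of the field, the form of that dependence need not be modelled. Neighbouring observations reveal it, and the usual parameters can be estimated at the parametric rate. This holds for smooth, otherwise general, models of exactly observed fields, and for Gaussian fields with a nugget.

The results have limits. We assume stationary covariates, whereas Lu et al.\ (2025) allow deterministic ones. For a hidden field $X$ with unrestricted cross-covariance we prove identification, but no rate. We make no claim of efficiency and have not studied finite-sample performance. Efficient versions of the estimators, and the optimal rate in the setting of Theorem 5, are natural next questions.

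\bigskip
\begin{center}{\large\bf SUPPLEMENTARY MATERIAL}\end{center}

\subsection*{Lemmas 1 and 2 and Their Proofs}

\begin{lemma}
Assume (C1), and let $\xi_i$ be as in \eqref{AL}.

\noindent(i) The sum $|S_n|^{-1/2}\sum_i\xi_i$ has second moment at most $C(\E\|\xi_0\|^4)^{1/2}$ and converges in law to a centred, possibly degenerate, Gaussian element. Fr\'echet differentiable functions of finitely many asymptotically linear statistics are asymptotically linear.

\noindent(ii) Let $\hat\theta$ be a real asymptotically linear estimator with positive limiting variance. Compute its versions $\hat\theta_i$ on the disjoint cubes of side $n'$ that fit in $S_n$ on a regular grid, where $n'\to\infty$ and $n'/n\to0$. The empirical distribution function of $(n')^{d/2}(\hat\theta_i-\hat\theta)$ converges in probability to the limiting distribution function of $|S_n|^{1/2}(\hat\theta-\theta)$.
\end{lemma}

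\begin{proof}
(i) The covariance inequality of Dehling and Philipp (1982) states that $|\E\ip{\xi}{\xi'}|\le15\alpha^{1/2}\|\xi\|_4\|\xi'\|_4$ for centred Hilbert-valued variables with mixing coefficient $\alpha$. Since $\epsilon/2>d$, summation gives the moment bound. Applying that bound to the projection of $\xi_i$ away from the first $k$ basis vectors, and letting $k\to\infty$, gives tightness.

For real projections we use Bolthausen (1982). His central limit theorem holds for a stationary lattice field with fourth moments if $\sum_k k^{d-1}\alpha_{u,v}(k)<\infty$ for $u+v\le4$, $\alpha_{1,\infty}(k)=o(k^{-d})$, and $\sum_k k^{d-1}\alpha_{1,1}(k)^{1/2}<\infty$. Here $\alpha_{u,v}(k)$ refers to sets of at most $u$ and $v$ sites at distance at least $k$. All three conditions follow from (C1). The last assertion is the delta method.

(ii) This is the argument of Politis and Romano (1994). As $(n')^{d/2}(\hat\theta-\theta)\to0$ in probability, we may centre at $\theta$. The mean of the empirical distribution function then converges to the stated limit. Cubes whose grid indices differ by $k\ge2$ have mixing coefficient at most $C(n')^d(kn')^{-\epsilon}$. The variance is therefore $O\{(n'/n)^d\}$.
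\end{proof}

In Model A, put $\mathcal K=\R\oplus\ell^2(\cH_0)$. Define $B:\cH\to\mathcal K$ by $B\varphi=(P\varphi,A_1\varphi,A_2\varphi,\dots)$, where for $f\in\cH_0$,
\begin{equation*}
\ip{f}{A_j\varphi}=\int_{D_j}\gamma(h)\,\E\big[\{(f-Pf)g\}(M(0))\,(g\varphi)(M(h))\big]\,dh.\tag{S1}
\end{equation*}
By (C2) and (C6), $B$ is bounded. Also $F(gW^2)<\infty$ by (C2), so $F$ has all exponential moments by (C5). These facts and (C4) justify the integrals below. The next lemma is the range condition.

\begin{lemma}
Assume (C2)--(C6). For each $l$ there is a constant $C$ such that, for every $m\in C^{L,l}$, some $\mathbf b\in\mathcal K$ satisfies
\[
\|\mathbf b\|\le C\|m\|_{L,l},\qquad P(m\varphi)=\ip{\mathbf b}{B\varphi}\quad\text{for all }\varphi\in\cH.
\]
\end{lemma}

\begin{proof}
Let $k=L-p$, so that $kH>\kappa$. For an integer $a\ge1$ to be chosen, define
\[
r_0=m-Fm,\qquad r_i=r_{i-1}-\bar T_{ai}r_{i-1}\quad(i\ge1).
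\]
By stationarity, $Fr_i=0$. The first bound in (C4) gives $\|r_i\|_{L,l}\le C_0^{i+1}\|m\|_{L,l}$, where $C_0\ge1$ does not depend on $a$.

For $i\ge k$, apply the second bound in (C4) to each of the last $k$ steps. Each step costs one derivative and one unit of weight, and gains a factor at most $C2^{-aH(i-k+1)}$. Hence
\begin{equation*}
\|r_i\|_{p,l+k}\le C_aC_0^i\,2^{-aHki}\|m\|_{L,l}.\tag{S2}
\end{equation*}
After enlarging $C_a$, this also holds for $i<k$. Fix $a$ so that $C_02^{-a(kH-\kappa)}\le1/2$.

Define $\mathbf b=(b_0,b_1,\dots)$ by
\[
b_0=Fm,\qquad b_{a(i+1)}=\frac{r_i}{\bar g\,\gamma_{a(i+1)}\,g}\quad(i\ge0),
\]
with all other components zero. By (S2), (C3), (C5) and the embedding of $C^{p,l'}$ in $\cH_0$, we have $\|b_{a(i+1)}\|_{\cH_0}\le C2^{-i}\|m\|_{L,l}$. This proves the norm bound.

Let $j=a(i+1)$. Then $Pb_j=0$, because $Fr_i=0$. By (S1), stationarity and the evenness of $\gamma$,
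\[
\ip{b_j}{A_j\varphi}=\bar g^{-1}F(g\varphi\,\bar T_jr_i)=P\{\varphi\,(r_i-r_{i+1})\}.
\]
By (S2), the sum over $i$ telescopes to $P(\varphi r_0)$. Adding $b_0P\varphi$ gives $P(m\varphi)$.
\end{proof}

\subsection*{Proof of Theorem 1}

Rescale so that $\sigma=1$, and let $(Y_1,Y_2)$ be standard normal with correlation $\rho$. By Campbell's theorem,
\[
V^*(r)=\tau^2+\frac{\E\{(Y_1-Y_2)^2g(Y_1)g(Y_2)\}}{2\,\E\{g(Y_1)g(Y_2)\}}.
\]
For polynomial $g$, two Gaussian integrations by parts show that the numerator is
\[
2(1-\rho)\,\E\{g(Y_1)g(Y_2)\}+2(1-\rho)^2\,\E\{g''(Y_1)g(Y_2)-g'(Y_1)g'(Y_2)\}.
\]
Mehler's formula gives $\E\{g^{(i)}(Y_1)g^{(j)}(Y_2)\}=\sum_kg_{k+i}g_{k+j}\rho^k/k!$, and \eqref{bias} follows. The expectations defining $V^*$ are continuous in $g$ for the Gaussian $L^4$ norm. So are the series in \eqref{bias}, since $|g_k|\le\sqrt{k!}\,\|g\|_2$. Polynomials are dense in that space, so \eqref{bias} holds for every $g$ in the model.

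The numerator of \eqref{bias} is analytic for $|\rho|<1$. It vanishes on an interval exactly when $g_kg_{k+2}=g_{k+1}^2$ for all $k$. We have $g_0>0$. If $g_1=0$, induction gives $g_k=0$ for all $k\ge1$. Otherwise the sequence is geometric. In both cases $g_k=g_0a^k$ for some $a$. These are the Hermite coefficients of $g_0e^{ay-a^2/2}$, and they determine $g$. \qed

\subsection*{Proof of Theorem 2}

For $f\in L^u(F)$ with $u\in\{1,2\}$, stationarity gives
\begin{equation*}
\E|f\{M(h)\}-f\{M(0)\}|^u=\E\int_{[0,1]^d}|f\{M(s+h)\}-f\{M(s)\}|^u\,ds\to0\quad(h\to0).\tag{S3}
\end{equation*}
The limit follows from continuity of translation in $L^u$ and dominated convergence. In particular, $\bar T_jf\to f$ in $L^1(F)$ along those $j$ with $\gamma_j>0$.

Let $F_h$ be the law of $(M(0),M(h))$. Suppose that a second model, marked by primes, has the same intensity measures. Then $gF=g'F'$ and
\[
\gamma(h)g(x)g(y)F_h(dx,dy)\,dh=\gamma'(h)g'(x)g'(y)F'_h(dx,dy)\,dh.
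\]
The first identity shows that $f=g/g'=dF'/dF$ is in $L^1(F)$, with $Ff=1$. Divide the second identity by $g(x)g'(y)$, and integrate over $y$ and over $h\in D_j$. This gives
\[
\gamma_j\,\bar T_jf(x)\,F(dx)=\gamma_j'\,f(x)^{-1}F'(dx)=\gamma'_j\,F(dx).
\]
Thus $\bar T_jf$ is constant, and the constant is $Ff=1$. Letting $j\to\infty$ yields $f=1$. Hence $F=F'$, $g=g'$ and $\gamma(h)F_h=\gamma'(h)F'_h$ almost everywhere.

Now suppose the errors are $N(0,\Sigma)$. By (S3), $g\{M(0)\}g\{M(h)\}\to g\{M(0)\}^2$ in $L^1$, and $M(h)\to M(0)$ in probability. The difference of the recorded marks of a sampled pair with lag in $D_j$ therefore converges in law to $N(0,2\Sigma)$. This identifies $\Sigma$. Gaussian convolution is injective on finite measures, so the error-free intensity measures are identified, and the first part applies. \qed

\subsection*{Proof of Theorem 3 and Corollary 1}

Write $\delta_n=|S_n|^{-1/2}$, $\mathbf e_0=(1,0,0,\dots)\in\mathcal K$ and $\hat B\varphi=(\hat P\varphi,\hat A_1\varphi,\dots)$. Then $\hat q$ minimizes $\|\hat B\varphi-\mathbf e_0\|^2+\delta_n^2\|\varphi\|^2$. Since $gq$ is constant, (S1) gives $Bq=\mathbf e_0$.

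\emph{Step 1: the empirical operator.} Regard $\hat B$ as a Hilbert--Schmidt operator. It is a differentiable function of finitely many normalized sums over sites or pairs. Each pair belongs to just one $D_j$, so its summand has norm at most $CW\{M(s)\}W\{M(t)\}$. By (C2), the contribution of each unit cube has a finite fourth moment. Campbell's theorem and Lemma 1 show that $\hat B$ is asymptotically linear with limit $B$.

If $B\varphi=0$, Lemma 2 gives $P(m\varphi)=0$ for every smooth compactly supported $m$. So the kernel of $B$ consists of the functions that vanish on the support of $F$. Replace $\cH$ by the orthogonal complement of this kernel, and $q$ by its projection. Almost surely this changes neither $\hat q$ nor any value at an observed mark. We may thus assume that $B$ is injective.

\emph{Step 2: the weights.} Put $\hat{\mathcal R}=\delta_n^2(\hat B\hat B^*+\delta_n^2)^{-1}$. The normal equations of ridge regression give
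\[
\mathbf e_0-\hat B\hat q=\hat{\mathcal R}\mathbf e_0,\qquad
\ip{x}{\hat{\mathcal R}x}=\min_\varphi\{\|\hat B\varphi-x\|^2+\delta_n^2\|\varphi\|^2\}\quad(x\in\mathcal K).
\]
Taking $x=\mathbf e_0$ and $\varphi=q$ shows that $\ip{\mathbf e_0}{\hat{\mathcal R}\mathbf e_0}=O_p(\delta_n^2)$. Hence $\|\hat q\|=O_p(1)$ and $\|\hat B\hat q-\mathbf e_0\|=O_p(\delta_n)$. With $\Delta=\hat q-q$, it follows that
\begin{equation*}
\|\Delta\|=O_p(1),\qquad \|B\Delta\|=O_p(\delta_n).\tag{S4}
\end{equation*}
The range of $B^*$ is dense, so $\ip v\Delta\to0$ in probability for each $v\in\cH$. Covering compact sets by finite nets then gives
\begin{equation*}
\ip{v_n}{\Delta}=o_p(1)\quad\text{for every tight random sequence }v_n\in\cH.\tag{S5}
\end{equation*}

\emph{Step 3: linear functionals.} Let $m\in\cE$ and take $\mathbf b$ from Lemma 2. By projecting, we may assume that $\mathbf b$ lies in the closure of the range of $B$. For each fixed $\varphi$,
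\[
\ip{\mathbf b}{\hat{\mathcal R}\mathbf b}\le\|B\varphi-\mathbf b\|^2+o_p(1),
\]
so the left side is $o_p(1)$. The Cauchy--Schwarz inequality for the positive operator $\hat{\mathcal R}$ gives $\ip{\mathbf b}{\mathbf e_0-\hat B\hat q}=o_p(\delta_n)$. Applying (S5) to $\delta_n^{-1}(\hat B-B)^*\mathbf b$, we obtain
\begin{equation*}
P(m\Delta)=\ip{\mathbf b}{B\hat q-\mathbf e_0}
=-\ip{\mathbf b}{(\hat B-B)q}+o_p(\delta_n).\tag{S6}
\end{equation*}

Let $\hat u=\int m(x)K(x,\cdot)\hat P(dx)$, and let $u$ be the same integral under $P$. By (C2), $\hat u$ is asymptotically linear with limit $u$; the fourth moment is finite because $|m|\le CW$. Since $P(mq)=Fm$,
\[
\hat P(\hat qm)-Fm=\ip{\hat u-u}{\hat q}+P(m\Delta)
=\ip{\hat u-u}{q}-\ip{\mathbf b}{(\hat B-B)q}+o_p(\delta_n).
\]
This proves asymptotic linearity. The error is also at most $\|\hat u-u\|\|\hat q\|+\|\mathbf b\|\|B\Delta\|$. Lemma 1(i), Lemma 2 and Step 2 bound these factors in terms of the quantities listed in (a), which proves uniformity.

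\emph{Step 4: pair functionals.} It suffices to take $f=a(h)f_1(x)f_2(y)$. The statistic is $\ip{\hat q}{\hat{\mathcal C}\hat q}$, where $\hat{\mathcal C}$ is a normalized pair sum of rank-one operators. As in Step 1, $\hat{\mathcal C}$ is asymptotically linear, with limit $\mathcal C$ say, and $\ip{q}{\mathcal Cq}$ is the limit claimed in (b). Write
\[
\ip{\hat q}{\hat{\mathcal C}\hat q}-\ip q{\mathcal Cq}
=\ip{\hat q}{(\hat{\mathcal C}-\mathcal C)\hat q}+\ip{\Delta}{(\mathcal C+\mathcal C^*)q}+\ip\Delta{\mathcal C\Delta}.
\]
The argument for (S5) applies to $\hat q\otimes\hat q-q\otimes q$ in the Hilbert--Schmidt space. The first term is therefore $\ip q{(\hat{\mathcal C}-\mathcal C)q}+o_p(\delta_n)$.

The second term equals $\bar g^2P(m\Delta)$, where
\[
m=\int_{|h|\le R}\gamma(h)a(h)\{f_1\,T_hf_2+f_2\,T_{-h}f_1\}\,dh.
\]
By (C4), $m\in\cE$, so (S6) applies.

For the third term, put $m_n=g(f_1^2+f_2^2)\Delta$. Stationarity and Lemma 2 give, for some $l'$,
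\[
|\ip\Delta{\mathcal C\Delta}|\le C\,F\{g^2(f_1^2+f_2^2)\Delta^2\}
=C\bar g\,P(m_n\Delta)\le C\|m_n\|_{L,l'}\|B\Delta\|.
\]
By the Arzel\`a--Ascoli theorem, $C^{L+1,l}$, and hence $\cH$, embeds compactly in $C^{L,l+1}$. So (S4) and (S5) imply $\|\Delta\|_{L,l+1}=o_p(1)$. Choosing $l'$ large enough gives $\|m_n\|_{L,l'}=o_p(1)$. The third term is thus $o_p(\delta_n)$, which proves (b).

\emph{Corollary 1.} Stack the least squares and variogram equations, and divide by $|S_n|$. At the true parameters, the equations and their first derivatives are covered by Theorem 3. The equations have limit zero. The limiting derivative is block triangular, and its diagonal blocks are nonsingular by assumption. The second derivatives are $O_p(1)$ uniformly nearby, by (C2) and the bound $|\hat q(x)|\le C\|\hat q\|e^{l\|x\|}$. The inverse function theorem gives a root at distance $O_p(\delta_n)$, and a Taylor expansion shows that it is asymptotically linear. \qed

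\subsection*{Proof of Theorem 4}

\emph{Step 1: preliminary limits.} At a sampled site, $w$ and $Y+e$ are independent, because the intensity factorizes. The variance of $w$ there is nonsingular. Hence $\hat\beta$ is asymptotically linear with limit $\beta$.

The intensity of pairs at lag $h$ is $\omega(h)=\gamma(h)\E\{\lambda(0)\lambda(h)\}$, which is positive almost everywhere on $|h|\le R$. As $h\to0$, we have $\E\{\lambda(0)\lambda(h)\}\to\E\lambda(0)^2>0$ and $\E[\lambda(0)\lambda(h)\{Y(0)-Y(h)\}^2]\to0$. Consider the numerator and denominator of $\tilde\tau^2$, computed with the true $\beta$ and divided by $|S_n|$. The ratio of their means tends to $\tau_0^2$. They differ from their means by $O_p(\delta_n)$, by Lemma 1(i). The mean of the denominator is at least $C^{-1}(\log n)^{-\kappa}$, by (C3). Since $w$ is bounded, replacing $\beta$ by $\hat\beta$ changes the ratio by $o_p(1)$. So $\tilde\tau^2\to\tau_0^2$ in probability.

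By (C7) and (C8), the functions $\psi$ in $G_n$ and their first two derivatives in $(\beta,\vartheta)$ are uniformly bounded. Lemma 1 and compactness show that $G_n$ and its derivative converge uniformly in probability to a limit $G$ and its derivative. They also show that $G_n(\vartheta_0)$ is asymptotically linear.

Let $\Lambda(x_1)>0$ be the limit of $\hat\Lambda(x_1)$. Let $\Phi_r(x)>0$ be the mean of $\Psi_{st}(x)$, with the true $\beta$, over pairs at distance $r$. Then
\begin{equation*}
G(\vartheta)(r,x)=\int_{R_1\le|h|\le r}\omega(h)\{\Phi_{|h|}(x)\Lambda(0)^2-\Phi_{|h|}(0)\Lambda(x_1)\Lambda(x_2)\}\,dh.\tag{S7}
\end{equation*}
By continuity and positivity of $\omega$, $G(\vartheta)=0$ exactly when $\Phi_r(x)/\{\Lambda(x_1)\Lambda(x_2)\}$ is constant in $x$ for each $r\in I$.

\emph{Step 2: consistency.} Put $E_x(y)=\exp(x^\top y-b|y|^2/2)$. Let $\langle\cdot\rangle_x$ denote expectation under the product density proportional to $E_x(y)\pi(y_1)\pi(y_2)$. If $\tau^2=\tau_0^2$, then \eqref{tilt} and \eqref{deconv} give
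\[
\frac{\Phi_r(x)}{\Lambda(x_1)\Lambda(x_2)}=C_r\big\langle\exp\{\Gamma_r(y;\vartheta_0)-\Gamma_r(y;\vartheta)\}\big\rangle_x,
\]
with $C_r$ free of $x$. Thus $G(\vartheta_0)=0$.

Conversely, suppose $G(\vartheta)=0$ and $\tau^2=\tau_0^2$. By uniqueness of Laplace transforms, the polynomial $\Gamma_r(y;\vartheta_0)-\Gamma_r(y;\vartheta)$ is constant on a set of positive Lebesgue measure. So $Q_r$ and $\ell_r$ take their true values on $I$. Then \eqref{Q}, \eqref{Qinv} and (C7) give $\vartheta=\vartheta_0$.

The criterion at $\vartheta_0$ is $o_p(\delta_n)$, and so is its minimum. Hence $\hat\tau^2\to\tau_0^2$ and $G(\hat\vartheta)\to0$ in probability. By compactness, $\hat\vartheta$ is consistent.

\emph{Step 3: the derivative of $G$ at $\vartheta_0$ is injective.} Let a dot denote differentiation at $\vartheta_0$ in a direction for which $\dot G=0$. Let $\delta$ be the $\tau^2$-component of that direction. By (S7), the derivative of $\log[\Phi_r(x)/\{\Lambda(x_1)\Lambda(x_2)\}]$ is constant in $x$ for every $r\in I$. We drop the index $r$.

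By the heat equation, varying $\tau^2$ in $\psi$, with the true error law fixed, applies $-(\delta/2)\nabla_y^2$ to the right side of \eqref{deconv}. The derivative in question is therefore
\[
\Big\langle-\dot\Gamma-\frac\delta2\,\frac{\nabla^2(E_xe^{-\Gamma})}{E_xe^{-\Gamma}}+\frac\delta2\,\frac{\nabla^2E_x}{E_x}\Big\rangle_x
=\Big\langle-\dot\Gamma+\delta\,\nabla\Gamma^\top(x-by)-\frac\delta2|\nabla\Gamma|^2+\frac\delta2\nabla^2\Gamma\Big\rangle_x.
\]
Set $\Omega=\dot Q/2+\delta bQ-\delta Q^2/2$. Expanding the last expression, we find that
\begin{equation*}
\langle y^\top\Omega y-\delta x^\top Qy\rangle_x\ \text{ is an affine function of }(x,\langle y\rangle_x).\tag{S8}
\end{equation*}

Write $\langle y_i\rangle_x=m(x_i)$, so that $m'(x_i)>0$ is the variance of $y_i$. Applying $\partial_{x_1}\partial_{x_2}$ to (S8) gives
\[
2\Omega_{12}\,m'(x_1)m'(x_2)=\delta Q_{12}\{m'(x_1)+m'(x_2)\}.
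\]
Suppose $\delta\ne0$. Since $Q_{12}\ne0$, setting $x_1=x_2$ shows that $m'$ is a constant $v>0$. Then $\langle y\rangle_x=m(0)(1,1)^\top+vx$, and $y$ has variance matrix $vI_2$. The quadratic terms in (S8) give $v\Omega=\delta Q$.

With $u=2(1/v-b)$, this reads $\dot Q=\delta Q^2+\delta uQ$. Equivalently, the derivative of $Q^{-1}$ is $-\delta I_2-\delta uQ^{-1}$. Comparing the coefficients of $I_2$ and $J$ in \eqref{Qinv} gives
\[
\frac{(\sigma^2)^{\displaystyle\cdot}}{\sigma^2}=\frac{\delta}{\sigma^2}-\delta u,
\qquad
\frac{(\sigma^2)^{\displaystyle\cdot}}{\sigma^2}-\frac{\dot\rho}{\rho}=-\delta u.
\]
Hence $\dot\rho=(\delta/\sigma^2)\rho$ throughout $I$, which contradicts (C7).

So $\delta=0$, and $\langle\dot\Gamma\rangle_x$ is constant in $x$. Uniqueness of Laplace transforms gives $\dot Q=0$ and $\dot\ell=0$. By \eqref{Qinv} and (C7), the $\sigma^2$- and $\theta$-components of the direction vanish. Then \eqref{Q} gives $\sum_k\dot\eta_kc_k=\dot\mu\rho$, so the remaining components vanish too.

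\emph{Step 4: expansion.} Let $\mathcal D$ be the derivative of $G$ at $\vartheta_0$. By Step 3, the matrix $\mathcal D^*\mathcal D$ is invertible. With probability tending to one, $\hat\vartheta$ is interior. The gradient of the penalty there is $o_p(\delta_n)$, so the first-order condition reads
\[
\{\mathcal D+o_p(1)\}^*\big[G_n(\vartheta_0)+\{\mathcal D+o_p(1)\}(\hat\vartheta-\vartheta_0)\big]=o_p(\delta_n).
\]
Therefore $\hat\vartheta-\vartheta_0=-(\mathcal D^*\mathcal D)^{-1}\mathcal D^*G_n(\vartheta_0)+o_p(\delta_n)$. \qed

\subsection*{Proof of Theorem 5}

\emph{The family.} Place disjoint balls of unit volume at the points of a Mat\'ern type II hard-core process $\Xi$, which has finite dependence range. Let $v_0\in(0,1)$ be the covered fraction. Set $M=0$ outside the balls. On each ball, let $M$ be constant, with values drawn independently from a density $f$ on $[1,2]$. Let $\mathcal F$ consist of all such fields. Then $\E M(0)=v_0\int yf(y)\,dy$.

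Conditions (C1)--(C3) and (C5) hold with common constants. For (C4), take a smooth compactly supported $\chi$ with $\chi(0)=0$ and $\chi=1$ on $[1,2]$. Writing $\bar\varphi=\int\varphi f$, a version of $T_h$ is
\[
T_h\varphi=\varphi+\chi\big[\epsilon_1\{\varphi(0)-\varphi\}+\epsilon_2(\bar\varphi-\varphi)\big]+(1-\chi)\epsilon_3(\bar\varphi-\varphi).
\]
The $\epsilon_i(h)$ are the conditional probabilities of leaving a ball for the background, changing balls, and entering a ball. They are $O(|h|)$ and do not depend on $f$. So (C4) holds with $H=1$.

\emph{A direction with little information.} We use the duality argument of van der Vaart (1991). In a ball with value $y$, the recorded marks form a Poisson process with intensity $g(y)\phi(z-y;\tau^2)$, where $g(y)=1+y^2$. Relative to the Poisson law $\Pi$ with intensity $\phi(z;\tau^2)$, its density is
\[
\mathsf p_y(z_1,\dots,z_k)=e^{1-g(y)}\prod_{i=1}^k g(y)\,e^{(yz_i-y^2/2)/\tau^2}.
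\]
This is an entire function of $y\in\mathbb C$. Put $\bar{\mathsf p}=\int_1^2\mathsf p_u\,du$. By Jensen's inequality,
\[
\int\frac{|\mathsf p_y|^2}{\bar{\mathsf p}}\,d\Pi\le\int_1^2\!\!\int\frac{|\mathsf p_y|^2}{\mathsf p_u}\,d\Pi\,du.
\]
The right side is locally bounded in $y\in\mathbb C$, because the inner integral is the exponential of a finite Gaussian integral plus terms continuous in $(y,u)$.

By Cauchy's formula and Fubini's theorem, $y\mapsto\int\xi\,\mathsf p_y\,d\Pi$ is therefore entire for every $\xi\in L^2(\bar{\mathsf p}\Pi)$. Since $g(\pm\mathrm i)=0$, we have $\mathsf p_{\mathrm i}=\mathsf p_{-\mathrm i}$, so this function takes the same value at $\pm\mathrm i$. It cannot then equal $y$ plus a constant almost everywhere on $[1,2]$.

For bounded $v$ on $[1,2]$ with $\int v=0$, put $\mathcal Sv=\int v(y)\mathsf p_y\,dy/\bar{\mathsf p}\in L^2(\bar{\mathsf p}\Pi)$. Suppose that $|\int yv(y)\,dy|\le C\|\mathcal Sv\|$ for all such $v$. The Riesz theorem would give $\xi$ with
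\[
\int yv(y)\,dy=\ip{\xi}{\mathcal Sv}=\int v(y)\Big(\int\xi\,\mathsf p_y\,d\Pi\Big)dy
\]
for all such $v$. This is what we have just excluded. So for each $\varepsilon>0$, some $v$ has $\int yv(y)\,dy=1$ and $\|\mathcal Sv\|\le\varepsilon$.

\emph{Two hypotheses.} Take $f_0=1$ and $f_1=1+3a\delta_nv/v_0$, which is a density for large $n$. The two means differ by $3a\delta_n$.

Reveal $\Xi$ and all the data in every ball that meets the observed window. There are at most $C|S_n|$ such balls, and their data are independent given $\Xi$. The positions within the balls, and the data outside them, carry no information on $f$. The chi-squared divergence between the two laws is therefore at most
\[
(1+9a^2\delta_n^2\varepsilon^2/v_0^2)^{C|S_n|}-1\le e^{C'a^2\varepsilon^2}-1.
\]
For any estimator, the two error probabilities sum to at least one minus the total variation distance. Let $n\to\infty$ and then $\varepsilon\to0$. \qed

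\subsection*{Examples Satisfying the Conditions}

\emph{Condition (C1).} Let $\mathsf C$ be a Mat\'ern covariance. Put $\mathsf C_k(h)=\mathsf C(h)\chi(h/k)$, where $\chi$ is smooth, vanishes for $|h|\le1/2$ and equals one for $|h|\ge1$. Each derivative of $\mathsf C_k$ has $L^1$ norm $O(e^{-ak})$ for some $a>0$. Since the spectral density $\hat{\mathsf C}$ is positive and decays polynomially, $|\hat{\mathsf C}_k|\le Ce^{-ak}\hat{\mathsf C}$.

Linear combinations of the field on sets at distance at least $k$ thus have correlation $O(e^{-ak})$. For Gaussian families, the supremum of these correlations bounds the strong mixing coefficient (Kolmogorov and Rozanov, 1960). Mixing coefficients are subadditive over independent sources. So (C1) holds when the marks and the intensity are pointwise functions of finitely many independent Mat\'ern or finite-range fields, and $N$ is Cox or a thinning of an independent process satisfying (C1).

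\emph{Condition (C4).} Let $M$ be a nondegenerate Gaussian vector field with $\E|M(h)-M(0)|^2\le C|h|^{2H}$. Choose coordinates in which $M(0)$ has identity variance, and let $m_0$ be its mean. Then $T_hf(x)=\E f(x_h)$, where
\[
x_h=m_0+A_h(x-m_0)+B_h\xi,\qquad \|A_h\|\le1,\qquad \|A_h-\mathrm{Id}\|+\|B_h\|\le C|h|^H,
\]
and $\xi$ is standard normal. Thus $|x_h|\le|x|+C+C|\xi|$ and $|x_h-x|\le C|h|^H(1+|x|+|\xi|)$. The chain rule and the mean value theorem give (C4).

Now add an independent finite-valued field whose values at $0$ and $h$ differ with probability $O(|h|^H)$. If $p_{uv}(h)$ are its transition probabilities, then
\[
T_hf(x)=\sum_{u,v}\varpi_u(x)\,p_{uv}(h)\,\E f\{v+(x-u)_h\}.
\]
The posterior probabilities $\varpi_u$ are multinomial logistic functions, with bounded derivatives, so (C4) persists. For the finite-valued field alone, use the same formula with $x_h=x$ and a smooth partition of unity with bounded derivatives and $\varpi_u(u)=1$.

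\emph{Condition (C7).} The Mat\'ern correlation and its parameter derivatives are analytic in $r>0$. A linear relation on $I$ therefore extends to all lags and passes to the spectral density, which is proportional to $(a^2+|\omega|^2)^{-\nu-d/2}$. No nontrivial relation exists, because $1$, $(a^2+|\omega|^2)^{-1}$ and $\log(a^2+|\omega|^2)$ are linearly independent. Analyticity also shows that $\rho$ on $I$ determines $(a,\nu)$.

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Baddeley, A., M{\o}ller, J. and Waagepetersen, R. (2000). Non- and semi-parametric estimation of interaction in inhomogeneous point patterns. \emph{Statist. Neerlandica} 54, 329--350.

Bennett, A., Kallus, N., Mao, X., Newey, W., Syrgkanis, V. and Uehara, M. (2022). Inference on strongly identified functionals of weakly identified functions. arXiv:2208.08291.

Bolthausen, E. (1982). On the central limit theorem for stationary mixing random fields. \emph{Ann. Probab.} 10, 1047--1050.

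Bonn\'ery, D., Pantalone, F. and Ranalli, M. G. (2021). The effect of informative selection on the estimation of parameters related to spatial processes. arXiv:2103.10540.

Brown, C. H. (1990). Protecting against nonrandomly missing data in longitudinal studies. \emph{Biometrics} 46, 143--155.

Carrasco, M. and Florens, J.-P. (2000). Generalization of GMM to a continuum of moment conditions. \emph{Econometric Theory} 16, 797--834.

Dehling, H. and Philipp, W. (1982). Almost sure invariance principles for weakly dependent vector-valued random variables. \emph{Ann. Probab.} 10, 689--701.

d'Haultf{\oe}uille, X. (2010). A new instrumental method for dealing with endogenous selection. \emph{J. Econometrics} 154, 1--15.

Diggle, P. J., Menezes, R. and Su, T. (2010). Geostatistical inference under preferential sampling. \emph{J. R. Stat. Soc. C} 59, 191--232.

Dinsdale, D. and Salibian-Barrera, M. (2019). Methods for preferential sampling in geostatistics. \emph{J. R. Stat. Soc. C} 68, 181--198.

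Hirshberg, D. A., Maleki, A. and Zubizarreta, J. R. (2019). Minimax linear estimation of the retargeted mean. arXiv:1901.10296.

Ho, L. P. and Stoyan, D. (2008). Modelling marked point patterns by intensity-marked Cox processes. \emph{Statist. Probab. Lett.} 78, 1194--1199.

Hsiao, T. W. and Waller, L. A. (2025). Inverse sampling intensity weighting for preferential sampling adjustment. Preprint.

Kolmogorov, A. N. and Rozanov, Yu. A. (1960). On strong mixing conditions for stationary Gaussian processes. \emph{Theory Probab. Appl.} 5, 204--208.

Li, Y., Miao, W., Shpitser, I. and Tchetgen Tchetgen, E. J. (2023). A self-censoring model for multivariate nonignorable nonmonotone missing data. \emph{Biometrics} 79; arXiv:2207.08535.

Lu, C., Xu, G., Yang, J. and Guan, Y. (2025). On ignorability of preferential sampling in geostatistics. arXiv:2511.03158.

Pati, D., Reich, B. J. and Dunson, D. B. (2011). Bayesian geostatistical modelling with informative sampling locations. \emph{Biometrika} 98, 35--48.

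Politis, D. N. and Romano, J. P. (1994). Large sample confidence regions based on subsamples under minimal assumptions. \emph{Ann. Statist.} 22, 2031--2050.

Santos, A. (2011). Instrumental variable methods for recovering continuous linear functionals. \emph{J. Econometrics} 161, 129--146.

Schlather, M., Ribeiro, P. J. and Diggle, P. J. (2004). Detecting dependence between marks and locations of marked point processes. \emph{J. R. Stat. Soc. B} 66, 79--93.

Schliep, E. M., Wikle, C. K. and Daw, R. (2023). Correcting for informative sampling in spatial covariance estimation and kriging predictions. \emph{J. Geogr. Syst.} 25.

Severini, T. A. and Tripathi, G. (2012). Efficiency bounds for estimating linear functionals of nonparametric regression models with endogenous regressors. \emph{J. Econometrics} 170, 491--498.

Shirota, S. (2026). Unidentified prediction-risk rankings under spatial sampling with fixed inclusion probabilities. arXiv:2610.41726.

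Stefanski, L. A. (1989). Unbiased estimation of a nonlinear function of a normal mean with application to measurement error models. \emph{Comm. Statist. Theory Methods} 18, 4335--4358.

van der Vaart, A. (1991). On differentiable functionals. \emph{Ann. Statist.} 19, 178--204.

\endgroup
\end{document}
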